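\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\G{\boldsymbol G}
\newcommand\T{\boldsymbol T}
\newcommand\PI{\boldsymbol\pi}
\newcommand\cE{\mathcal E}
\newcommand\cK{\mathcal K}
\newcommand\cP{\mathcal P}
\newcommand\Erw{\mathrm E}
\newcommand\pr{\mathrm P}
\newcommand\RR{\mathbb R}
\newcommand\eps{\varepsilon}
\newcommand\one{\boldsymbol 1}
\newcommand\Po{\mathrm{Po}}
\newcommand\ex{\mathrm{ex}}
\newcommand\Cov{\mathrm{Cov}}
\newcommand\bck[1]{\left\langle{#1}\right\rangle}

\begin{document}

\title{Belief Propagation converges on replica symmetric random factor graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cavity method predicts that Belief Propagation computes the marginals of a random factor graph model whenever two random spins are asymptotically independent. Coja-Oghlan and Perkins showed that under this replica symmetry condition the true messages nearly solve the Belief Propagation equations. We prove, for every Poisson model with positive weights, that the Belief Propagation iteration finds these messages. Started from independent samples from the empirical distribution of the marginals, it has mean square error $O(t^{-1/(2q-2)})$ after $t$ rounds, where $q$ is the number of spins. For asymmetric models such as random $k$-SAT the error is $O(1/t)$. We also prove a converse, and we show that in general the initial distribution cannot be fixed in advance.
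\end{abstract}

\maketitle

\section{Introduction}

\subsection{Belief Propagation}
Let $\Omega$ be a set of $q\ge2$ spins. A \emph{factor graph} $G$ has $n$ variable nodes and finitely many constraint nodes. Each constraint $a$ comes with a tuple $\partial a$ of variables and a positive weight function $\psi_a$ of their spins. The \emph{Gibbs measure} is
$$\mu_G(\sigma)=\frac1{Z_G}\prod_a\psi_a(\sigma(\partial a)),$$
where $Z_G$ is the normalizing constant. Its marginals are denoted by $\mu_{G,x}$, $\mu_{G,x,y}$ and so on. We view $G$ as a bipartite multigraph and write $\partial x$ for the set of constraints that contain $x$.

For $x\in\partial a$ the \emph{standard message} $\mu_{G,x\to a}$ is the marginal of $x$ once $a$ has been deleted, and $\mu_{G,a\to x}$ is the marginal of $x$ once $\partial x\setminus a$ has been deleted. On an acyclic factor graph the standard messages solve the \emph{Belief Propagation equations}
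\begin{equation}\label{eqBP}
\nu_{a\to x}(\sigma)\propto\sum_{\tau\in\Omega^{\partial a}}\one\{\tau(x)=\sigma\}\psi_a(\tau)\prod_{y\in\partial a\setminus x}\nu_{y\to a}(\tau(y)),\qquad
\nu_{x\to a}(\sigma)\propto\prod_{b\in\partial x\setminus a}\nu_{b\to x}(\sigma).
\end{equation}

If $G$ has cycles, two questions arise. The first is whether the standard messages nearly solve \eqref{eqBP}. To quantify this, substitute them into \eqref{eqBP} and let the \emph{residual} $r_G(x)$ be the $\ell_1$-distance between the left and the normalized right hand sides, summed over both equations and all $a\in\partial x$.

The second question is whether iterating \eqref{eqBP} leads to the standard messages. Let $\pi$ be a distribution on the simplex $\cP(\Omega)$ of probability measures on $\Omega$, and draw the messages $\nu^{(0)}_{x\to a}$ from $\pi$ independently. For $t\geq0$ compute the $\nu^{(t)}_{a\to x}$ from the $\nu^{(t)}_{y\to a}$, and then the $\nu^{(t+1)}_{x\to a}$ from the $\nu^{(t)}_{b\to x}$, by \eqref{eqBP}. The marginal of $x$ is estimated by $\nu_x^{(t+1)}\propto\prod_{b\in\partial x}\nu^{(t)}_{b\to x}$. With $\|\cdot\|$ the Euclidean norm, the error after $t\ge1$ rounds is
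$$\cE_t(G,\pi)=\frac1n\sum_x\Erw\Big[\|\nu_x^{(t)}-\mu_{G,x}\|^2+\sum_{a\in\partial x}\big(\|\nu^{(t)}_{x\to a}-\mu_{G,x\to a}\|^2+\|\nu^{(t)}_{a\to x}-\mu_{G,a\to x}\|^2\big)\Big],$$
where the expectation refers to the initial messages.

\subsection{Random factor graphs}
Fix $k\ge2$, $d>0$, a finite set $\Psi$ of functions $\Omega^k\to[1/\Lambda,\Lambda]$ and a distribution $\rho$ with support $\Psi$. The \emph{Poisson random factor graph} $\G=\G_n$ has variables $V=\{x_1,\ldots,x_n\}$ and $\Po(dn/k)$ independent constraints. Each constraint picks a uniform tuple from $V^k$ and a weight function from $\rho$. The model is \emph{replica symmetric} if
\begin{equation}\label{eqRS}
\lim_{n\to\infty}\frac1{n^2}\sum_{x,y\in V}\Erw\|\mu_{\G,x,y}-\mu_{\G,x}\otimes\mu_{\G,y}\|_{\mathrm{TV}}=0.
\end{equation}
Coja-Oghlan and Perkins \cite[Theorem~1.1]{CP} answered the first question by proving that \eqref{eqRS} implies
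\begin{equation}\label{eqFix}
\frac1n\sum_{x\in V}r_{\G}(x)\to0\quad\mbox{in probability.}
\end{equation}
They left the second question open and expected that its answer would require an analysis of each specific model \cite[Section~1.5]{CP}.

Our main result answers it for all of these models, under the same hypothesis. Let $\pi_G=\frac1n\sum_x\delta_{\mu_{G,x}}$ be the empirical distribution of the marginals. Call the model \emph{asymmetric} if in some finite acyclic factor graph with weight functions from $\Psi$ some variable has a marginal with $q$ distinct entries. Random $k$-SAT at any inverse temperature $0<\beta<\infty$ is asymmetric, as a single clause shows.

\begin{theorem}\label{Thm_main}
There is $C=C(d,k,q,\Lambda)$ such that \eqref{eqRS} implies
$$\limsup_{n\to\infty}\Erw\,\cE_t(\G,\pi_{\G})\le C\,t^{-1/(2q-2)}\qquad\mbox{for all }t\ge1.$$
If in addition the model is asymmetric, or if $\pi_{\G}$ converges in probability to a non-random limit, then the bound improves to $C'/t$, with $C'$ depending only on the model.
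\end{theorem}

The initial messages are independent and identically distributed, so they say nothing about which variable has which marginal. Thus, under replica symmetry a typical marginal is determined, to any given precision, by a neighborhood of bounded radius together with $\pi_{\G}$. Moreover, $\pi_{\G}$ can be guessed in a bounded number of attempts.

\begin{corollary}\label{Cor_list}
For every $\eps>0$ there are $t$ and distributions $\pi_1,\ldots,\pi_l$, depending only on $\eps,d,k,q,\Lambda$, such that \eqref{eqRS} implies $\limsup_{n\to\infty}\Erw\min_{i\le l}\cE_t(\G,\pi_i)\le\eps$.
\end{corollary}

Hence $O(n)$ arithmetic operations produce a list of bounded length, one entry of which approximates almost all marginals and messages.

\subsection{Necessity of the assumptions}
For $h:\Omega\to(0,\infty)$ obtain $\G^h$ from $\G$ by adding a single unary constraint with weight $h(\sigma(x_1))$.

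\begin{theorem}\label{Thm_converse}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item The model satisfies \eqref{eqRS}.
\item For every $h$ we have $\lim_{t\to\infty}\limsup_{n\to\infty}\Erw\,\cE_t(\G^h,\pi_{\G^h})=0$.
\item For every $h$ the factor graph $\G^h$ satisfies \eqref{eqFix}.
\end{enumerate}
If the model is asymmetric, then the equivalence remains true with $\G$ in place of $\G^h$.
\end{theorem}

In particular, for asymmetric models the converse of \cite[Theorem~1.1]{CP} holds. In general $h$ cannot be dropped. The standard messages of the Potts antiferromagnet are uniform for every $d$, although \eqref{eqRS} fails beyond the condensation threshold \cite{CKPZ}.

The next result shows that $\pi_{\G}$ cannot be replaced by a non-random distribution in Theorem~\ref{Thm_main}. In particular, starting from uniform messages does not always work.

\begin{proposition}\label{Prop_Ising}
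Let $k=2$ and $\Omega=\{\pm1\}$, and choose the weight functions $e^{\sigma_1\sigma_2}$, $e^{\sigma_1}$, $e^{-\sigma_1}$ with probabilities $\frac12,\frac14,\frac14$. This model is asymmetric and satisfies \eqref{eqRS} for every $d$. If $d$ is large, then $\liminf_{n\to\infty}\Erw\,\cE_t(\G,\pi_n)\ge1/64$ for every $t\ge1$ and every non-random sequence $(\pi_n)_n$.
\end{proposition}

\subsection{Discussion and related work}
The prediction that \eqref{eqRS} governs the success of Belief Propagation goes back to Krzakala et al.\ \cite{pnas}. Earlier rigorous results, such as \cite{DM,MS}, rely on stronger correlation decay properties or on monotonicity. After \cite{CP}, Coja-Oghlan and Perkins \cite{CPstates,CPlattices} showed that even without \eqref{eqRS} the Gibbs measure splits into states whose messages nearly solve \eqref{eqBP}. These results concern the first of our two questions.

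The closest work on the second question is due to Coja-Oghlan, M\"uller and Ravelomanana \cite{CMR}. They proved that \eqref{eqRS} implies convergence to the standard messages for random $k$-SAT with $k\ge k_0$, $\beta\ge1$ and $d\le k2^k\ln2-10k^2$. Their proof combines a second moment calculation with a contraction estimate, both specific to that model. It also shows that uniform initial messages suffice there, which Theorem~\ref{Thm_main} does not. For the Sherrington--Kirkpatrick model, Chen and Tang \cite{CT} derived the convergence of Bolthausen's iteration \cite{Bolthausen} to the magnetizations from a form of overlap concentration. Recent work establishes the M\'ezard--Parisi formula for the free energy of several diluted models \cite{OpenAI,Panchenko}, and characterizes replica symmetry for the hard-core and Potts models on random regular graphs in terms of the free energy \cite{CWZ}.

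In the terminology of Aldous and Bandyopadhyay \cite{AB}, we prove that every limit of $\pi_{\G}$ is almost surely an \emph{endogenous} fixed point of the distributional Belief Propagation recursion. We measure endogeny by two independent boundary conditions, as they do. Warren \cite{Warren} studied endogeny by means of spectral measures on trees. Reading squared Fourier coefficients as the law of a random geometric object is standard in the theory of noise sensitivity \cite{BKS,GPS}, and the idea that unlikely subgraphs carry little Fourier weight appears in Friedgut's work \cite{Friedgut}. We apply this point of view to $\ln Z_{\G}$. The cavity argument in Section~\ref{Sec_local} follows \cite{CP}, and the proof of \eqref{eqRS} in Proposition~\ref{Prop_Ising} adapts an argument of Chatterjee \cite{Chatterjee}.

We do not prove that the exponents in Theorem~\ref{Thm_main} are optimal. The proof uses the independence of the constraints, so it does not cover the random regular models of \cite{CP}.

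\subsection{Outline}
The Fourier coefficients of $\ln Z_{\G}$ are indexed by factor graphs $S$. Under \eqref{eqRS} the relevant $S$ have $o(n)$ constraints, and this forces them to be nearly forests. In a forest, the number of nodes with three arms of length $2t$ is $O(1/t)$ times the number of nodes with two arms of length $t$. On the other hand, long arms in $S$ express the dependence of messages on distant parts of $\G$. Since the recursion \eqref{eqBP} is non-linear, such a dependence creates nodes with three long arms. Comparing these two facts yields Theorem~\ref{Thm_main}.

Section~\ref{Sec_prelims} sets up the notation, and Section~\ref{Sec_resample} relates arms to resampling. Theorem~\ref{Thm_main} and Corollary~\ref{Cor_list} are proved in Section~\ref{Sec_main}, Theorem~\ref{Thm_converse} in Section~\ref{Sec_converse}, and Proposition~\ref{Prop_Ising} in Section~\ref{Sec_Ising}.

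\section{Preliminaries}\label{Sec_prelims}

Asymptotics refer to $n\to\infty$, and `a.a.s.'\ means with probability $1-o(1)$. Unless stated otherwise, $c,C>0$ are constants that depend only on $d,k,q,\Lambda$ and on their subscripts. We write $\bck\cdot_\mu$ for the average with respect to $\mu$, omitting $\mu$ if it is the Gibbs measure.

The first lemma is a quantitative form of results from \cite{BC} and \cite[Lemma~3.1]{CP}.

\begin{lemma}\label{Lemma_tilt}
Let $\mu,\mu'\in\cP(\Omega^V)$ satisfy $\mu'\le K\mu$, and let $\gamma=n^{-2}\sum_{x,y}\|\mu_{x,y}-\mu_x\otimes\mu_y\|_{\mathrm{TV}}$. For independent uniform $z_1,\ldots,z_r\in V$ we have
$\Erw\|\mu'_{z_1,\ldots,z_r}-\mu_{z_1}\otimes\cdots\otimes\mu_{z_r}\|\le C_rK\gamma^{1/4}$.
\end{lemma}
\begin{proof}
Let $X_x(\sigma)=\delta_{\sigma(x)}-\mu_x\in\RR^\Omega$ and $R(\sigma,\tau)=\frac1n\sum_xX_x(\sigma)\cdot X_x(\tau)$. Then $|R|\le2$ and
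$\bck{R^2}_{\mu\otimes\mu}=n^{-2}\sum_{x,y}\|\mu_{x,y}-\mu_x\otimes\mu_y\|^2\le4\gamma$. Hence, for $j\ge1$,
$$\Erw\big\|\bck{X_{z_1}\otimes\cdots\otimes X_{z_j}}_{\mu'}\big\|^2=\bck{R^j}_{\mu'\otimes\mu'}\le2^{j-1}K^2\bck{|R|}_{\mu\otimes\mu}\le2^jK^2\gamma^{1/2}.$$
It remains to expand $\mu'_{z_1,\ldots,z_r}=\bck{\bigotimes_i(\mu_{z_i}+X_{z_i})}_{\mu'}$.
\end{proof}

\subsection{The recursion on a tree}
Let $\T$ be the following Galton--Watson tree, rooted at a variable. Each variable has $\Po(d)$ constraints as children. Each constraint has a weight function from $\rho$, contains its parent in a uniform position, and has $k-1$ variables as children. Place independent samples from $\pi$ at the variables at distance $2t$ from the root and apply \eqref{eqBP} towards the root. Call the result $m_t\in\cP(\Omega)$. Repeating this on the same tree with fresh samples gives $m_t'$. Further, let $(\hat m_t,\hat m_t')$ be the pair of messages that one random constraint sends to its parent if its children carry independent copies of $(m_t,m_t')$. Set
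$$e_t(\pi)=\Erw\|m_t-m_t'\|^2,\qquad\hat e_t(\pi)=\Erw\|\hat m_t-\hat m_t'\|^2.$$

We call $\pi$ a \emph{fixed point} if $m_1$ has law $\pi$. In that case the law of $\hat m_t$ does not depend on $t$. Moreover, $e_t/2$ is the expected conditional variance of $m_{t+1}$ given the first $2t$ generations of $\T$, and $e_{t+1}/2$ is that given the first $2t+2$ generations. Hence $e_t$ is non-increasing.

All entries of a message sent by a constraint are at least $1/(q\Lambda^2)$. Therefore both maps in \eqref{eqBP} are $C$-Lipschitz in each incoming message, whatever the degree. In particular,
\begin{equation}\label{eqLip}
\hat e_t\le Ce_t,\qquad e_{t+1}\le C\hat e_t.
\end{equation}

\subsection{The Fourier transform}
We identify a factor graph on $V$ with a multiset of elements of $V^k\times\Psi$. In $\G$ the multiplicities are independent Poisson variables with means $\lambda(a)=\frac dkn^{1-k}\rho(\psi_a)$. For a multiset $S$ let $|S|$ be its size, let $V(S)$ be the set of variables that occur in it, and let $\lambda(S)=\prod_a\lambda(a)^{S(a)}/S(a)!$. For a function $f$ of a factor graph put
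$$D_af(G)=f(G+a)-f(G),\qquad D_S=\prod_{a\in S}D_a,\qquad\hat f(S)=\Erw D_Sf(\G).$$

We use the expansion in Charlier polynomials; see \cite{LP}. It states that $f\mapsto\hat f$ is a unitary map from $L^2(\G)$ onto the space of functions on multisets with squared norm $\sum_S\lambda(S)\hat f(S)^2$. Applying a \emph{multiplier} $\varphi$ to $f$ means replacing $\hat f$ by $\varphi\hat f$. Averaging over the multiplicities of a set $B$ of constraints is the multiplier $\one\{S\cap B=\emptyset\}$. We write $\|\cdot\|_2$ for the norm of $L^2(\G)$ and
$$W_f[\varphi]=\sum_S\lambda(S)\hat f(S)^2\varphi(S),\qquad I(f)=\frac1nW_f[|S|].$$
Events inside $W_f[\cdot]$ stand for their indicators. Let $\binom SH=\prod_a\binom{S(a)}{H(a)}$. Since $\widehat{D_Hf}(S)=\hat f(S+H)$ and $\lambda(S+H)\binom{S+H}H=\lambda(S)\lambda(H)$, we have
\begin{equation}\label{eqPalm}
W_f\Big[\tbinom SH\varphi(S)\Big]=\lambda(H)\,W_{D_Hf}[\varphi(S+H)],\qquad\mbox{and so}\qquad W_f\Big[\tbinom SH\Big]=\lambda(H)\|D_Hf\|_2^2.
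\end{equation}
In particular, $I(f)=\frac1n\sum_a\lambda(a)\|D_af\|_2^2$. All of this applies equally to the graph $\G_U$ formed by the constraints of $\G$ that lie inside a set $U\subset V$.

Call $S$ \emph{$r$-tangled at $Y\subset V$} if it has a connected sub-multiset $H$ with $|H|\le r$ that either contains two variables from $Y$, or contains one variable from $Y$ and a cycle. Double edges count as cycles.

\begin{lemma}\label{Lemma_tangle}
If $|f|\le1$, then $W_f[S\mbox{ is $r$-tangled at }Y]\le C_r|Y|^2/n$.
\end{lemma}
\begin{proof}
A connected $H$ has at most $(k-1)|H|+1$ variables, and fewer if it has a cycle. So a witness $H$ has at most $(k-1)|H|-1$ variables besides the one or two chosen from $Y$. The witnesses therefore have total $\lambda$-weight at most $C_r|Y|^2/n$. Now use \eqref{eqPalm} and $|D_Hf|\le2^r$.
\end{proof}

\section{Resampling and the Fourier transform}\label{Sec_resample}

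\noindent\emph{In this section $Y\subset U\subset V$ and $f$ is a function of $\G_U$. We do not assume \eqref{eqRS}.}

\medskip
The \emph{layers} of a factor graph around $Y$ are defined as follows. Put $Y_0=Y$. Layer $i+1$ consists of the constraints that meet $Y_i$ and avoid $Y_0,\ldots,Y_{i-1}$, and $Y_{i+1}$ is the set of their variables outside $Y_i$. Let $\chi_t^Y(S)$ be the indicator that layer $t+1$ of $S$ is empty, and let $Q_t^Y$ be the operator with multiplier $\chi_t^Y$. Observe that
\begin{equation}\label{eqProduct}
\chi_t^Y(S)=\prod_{y\in Y}\chi_t^{\{y\}}(S)\qquad\mbox{unless $S$ is $(2t+2)$-tangled at $Y$.}
\end{equation}
Obtain $\G_U^{Y,t}$ from $\G_U$ by replacing layer $t+1$ with a fresh Poisson sample of the constraints inside $U$ that meet $Y_t$ and avoid $Y_0,\ldots,Y_{t-1}$. Let $R_t^Yf(\G_U)=\Erw[f(\G_U^{Y,t})\mid\G_U]$. We are going to show that $Q_t^Yf$ is close to $R_t^Yf$ if $I(f)$ is small.

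Write $\G_U=\xi+\G'$ and $S=S_1+S'$, where $\xi$ and $S_1$ consist of the constraints that meet $Y$. Let $f_\xi=f(\xi+\cdot\,)$, a function of $\G'=\G_{U\setminus Y}$. The next lemma allows us to replace $S_1$ by $\xi$ inside a multiplier.

\begin{lemma}\label{Lemma_swap}
Let $l\ge0$. Suppose that a set $A(S')\subset V(S')$ is given for each $S'$, and let $\kappa(S_1,S')$ be the number of constraints of $S_1$ that meet $A(S')$. Obtain $f^\sharp$ by applying the multiplier $\one\{\kappa(S_1,S')\le l\}$ to $f$. Obtain $f^\flat$ by applying, for each $\xi$, the multiplier $S'\mapsto\one\{\kappa(\xi,S')\le l\}$ to $f_\xi$. Then $\|f^\sharp-f^\flat\|_2^2\le C_l|Y|I(f)$.
\end{lemma}
\begin{proof}
Fix $S'$ and let $B$ be the set of all possible constraints that meet both $Y$ and $A(S')$. Then
$$p=\sum_{a\in B}\lambda(a)\le dk^2|Y||S'|/n.$$
Let $\eta$ be the restriction of $\xi$ to $B$. On $L^2(\eta)$ let $P$ be the operator with multiplier $\one\{|S|\le l\}$, and let $P'$ be multiplication by $\one\{|\eta|\le l\}$. We claim that
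\begin{equation}\label{eqProj}
\|P-P'\|_{\mathrm{op}}^2\le C_l\,p.
\end{equation}
We may assume $p\le1$. As $P,P'$ are orthogonal projections of the same finite rank, $\|P-P'\|_{\mathrm{op}}=\|(1-P')P\|_{\mathrm{op}}$. A function $g$ in the range of $P$ is a polynomial of degree at most $l$. Thus $g(\eta+a_0+\cdots+a_l)$ is the sum of $(\prod_{j\in J}D_{a_j})g(\eta)$ over the \emph{proper} subsets $J$ of $\{0,\ldots,l\}$. Bound $\one\{|\eta|>l\}$ by the number of ordered $(l+1)$-tuples of points of $\eta$. Then the Mecke formula, Cauchy--Schwarz and \eqref{eqPalm} give
$$\Erw[\one\{|\eta|>l\}g(\eta)^2]\le\sum_{a_0,\ldots,a_l\in B}\lambda(a_0)\cdots\lambda(a_l)\,\Erw\, g(\eta+a_0+\cdots+a_l)^2\le C_l\sum_{j=0}^lp^{l+1-j}W_g[|S|^j]\le C_l\,p\|g\|_2^2.$$
This proves \eqref{eqProj}.

Now take the Fourier transform in $\G'$ only. The coefficient of $f$ at $S'$ is the function $\xi\mapsto\hat f_\xi(S')$. The coefficients of $f^\sharp$ and $f^\flat$ arise from it by applying $P$ and $P'$, respectively, in the coordinates $\eta$. Hence
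$$\|f^\sharp-f^\flat\|_2^2\le\frac{C_l|Y|}n\sum_{S'}\lambda(S')|S'|\,\Erw\hat f_\xi(S')^2=\frac{C_l|Y|}nW_f[|S'|]\le C_l|Y|I(f).\qedhere$$
\end{proof}

\begin{lemma}\label{Lemma_resample}
If $|f|\le1$, then $\|Q_t^Yf-R_t^Yf\|_2^2\le C_t|Y|^2(I(f)+1/n)^{1/2}$.
\end{lemma}
\begin{proof}
We use induction on $t$, for all $U$ and $Y$ at once. For $t=0$ the two operators coincide. For $t\ge1$ put $N(\xi)=V(\xi)\setminus Y$. By definition,
$$\chi_t^Y(S)=\chi_{t-1}^{N(S_1)}(S'),\qquad(R_t^Yf)_\xi=R_{t-1}^{N(\xi)}f_\xi.$$
Apply Lemma~\ref{Lemma_swap} with $l=0$ and $A(S')=\{z:\chi_{t-1}^{\{z\}}(S')=0\}$. The multiplier that defines $f^\sharp$ is $\prod_{z\in N(S_1)}\chi_{t-1}^{\{z\}}(S')$. It equals $\chi_t^Y(S)$ unless two variables of $N(S_1)$ are joined in $S'$ by a path with at most $2t$ constraints, and in that case $S$ is $(2t+2)$-tangled at $Y$. So Lemmas~\ref{Lemma_tangle} and~\ref{Lemma_swap} yield
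$$\|Q_t^Yf-f^\flat\|_2^2\le C_t|Y|^2/n+C|Y|I(f).$$
For each fixed $\xi$, \eqref{eqProduct}, Lemma~\ref{Lemma_tangle} and the induction hypothesis give
$$\|f^\flat_\xi-Q_{t-1}^{N(\xi)}f_\xi\|_2^2\le C_t|N(\xi)|^2/n,\qquad
\|Q_{t-1}^{N(\xi)}f_\xi-R_{t-1}^{N(\xi)}f_\xi\|_2^2\le C_{t-1}|N(\xi)|^2(I(f_\xi)+1/n)^{1/2}.$$
Average over $\xi$ using Cauchy--Schwarz, $\Erw|N(\xi)|^4\le C|Y|^4$ and $\Erw I(f_\xi)\le I(f)$. Since $I(f)\le4d/k$, the triangle inequality completes the proof.
\end{proof}

\section{Convergence of Belief Propagation}\label{Sec_main}

\noindent\emph{In this section we assume \eqref{eqRS}. Limits are taken along a subsequence on which $\pi_{\G}$ converges in distribution to a random measure $\PI$.}

\medskip\noindent
By compactness every subsequence contains such a subsequence. Our constants will not depend on its choice, so nothing is lost.

\subsection{Local limits}\label{Sec_local}
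Let $U$ be either $V$ or $V\setminus\{x_n\}$. Fix $r$ and $t$ and let $y_1,\ldots,y_r\in U$ be distinct. Given $\PI$, let $(m^{(j)},m'^{(j)})_{j\le r}$ be independent copies of the pair $(m_t,m_t')$ built from $\PI$. For $Y\subset\{y_1,\ldots,y_r\}$ let $m^Y$ be the $r$-tuple whose $j$th entry is $m'^{(j)}$ if $y_j\in Y$ and $m^{(j)}$ otherwise.

\begin{lemma}\label{Lemma_local}
\begin{enumerate}[(i)]
\item Almost surely $\PI$ is a fixed point.
\item The marginals of $y_1,\ldots,y_r$ in $\G_U$ and in $\G_U^{Y,t}$ converge jointly in distribution to $(m^\emptyset,m^Y)$.
\item For $t\ge1$ we have $\Erw\,\cE_t(\G,\pi_{\G})\to\Erw[(1+d)e_t(\PI)+d\hat e_t(\PI)]$. The same holds for $\G^h$, for every fixed $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$ be a set of $O(1)$ variables, and obtain $\G^\circ$ from $\G$ by deleting the $D$ constraints that meet $X$. Then $\mu_{\G^\circ}\le\Lambda^{2D}\mu_{\G}$, and $D$ is bounded in probability. By Lemma~\ref{Lemma_tilt} and \eqref{eqRS}, the Wasserstein distance of $\pi_{\G^\circ}$ and $\pi_{\G}$ tends to zero in probability. The same lemma shows that for uniformly random $z_1,\ldots,z_l$,
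\begin{equation}\label{eqCavity}
(\pi_{\G^\circ},\mu_{\G^\circ,z_1,\ldots,z_l})\to(\PI,p_1\otimes\cdots\otimes p_l)\quad\mbox{in distribution},
\end{equation}
where $p_1,\ldots,p_l$ are independent samples from $\PI$. These statements persist if we also delete the constraints at $x_n$ or add the constraint $h$, because this changes the Gibbs measure by a factor that is bounded in probability. So it suffices to give the argument for $\G$.

Reveal the first $t$ layers around $\{y_1,\ldots,y_r\}$ and let $X=Y_0\cup\cdots\cup Y_{t-1}$. A.a.s.\ these layers form $r$ disjoint trees. Up to the labels of the variables, their law converges to that of the first $t$ layers of independent copies of $\T$. Given these unlabeled trees and $X$, the variables in $Y_t$ are uniformly random, and they are independent of $\G^\circ$, which is a Poisson graph on $V\setminus X$. The marginals $\mu_{\G,y_j}$ are a continuous function of the joint law of the spins of $Y_t$ under $\mu_{\G^\circ}$. If this law is a product, then the function is evaluated by \eqref{eqBP} on the trees. Hence \eqref{eqCavity} shows that, jointly with $\pi_{\G}\to\PI$, the trees and their root marginals converge to conditionally independent copies of the first $t$ layers of $\T$ and $m_t$.

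Comparing the cases $t=0$ and $t=1$ proves (i).

For (ii), reveal $t+1$ layers of $\G$ as well as the fresh layer of $\G^{Y,t}$. A.a.s.\ their union consists of $r$ disjoint trees, and the two factor graphs share the same remainder $\G^\circ$. By \eqref{eqCavity} and (i), in the limit each variable at distance $2t$ from $Y$ sends two independent messages with law $\PI$, one in each graph. The other trees are the same in both graphs.

For (iii), note that a.a.s.\ $\nu_x^{(t)}$ is computed on the same tree as $\mu_{\G,x}$, but from fresh samples from $\pi_{\G}$. So $(\mu_{\G,x},\nu_x^{(t)})$ converges to $(m_t,m_t')$. By the Mecke formula, the expected sum over the constraints equals $dn/k$ times the contribution of one extra random constraint $a$. Adding $a$ changes $\pi_{\G}$ by $o(1)$. For $x\in\partial a$ we have $\mu_{\G+a,x\to a}=\mu_{\G,x}$. Moreover, by Lemma~\ref{Lemma_tilt} the message $\mu_{\G+a,a\to x}$ results from the $\mu_{\G,y}$, $y\in\partial a\setminus x$, by \eqref{eqBP}, up to $o(1)$ in probability. Thus each of the $k$ variables of $a$ contributes $\Erw[e_t(\PI)+\hat e_t(\PI)]+o(1)$.
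\end{proof}

Call a set $Y$ \emph{$t$-deep} in $S$ if $\chi_t^{\{y\}}(S)=0$ for some $y\in Y$.

\begin{corollary}\label{Cor_arms}
Let $\Phi:\cP(\Omega)^r\to\RR$ be continuous, and let $f$ be a function of $\G_U$ with
$\|f-\Phi(\mu_{\G_U,y_1},\ldots,\mu_{\G_U,y_r})\|_2\to0$. Let $B_1,\ldots,B_N$ be disjoint subsets of $\{y_1,\ldots,y_r\}$, and put $B_J=\bigcup_{i\in J}B_i$. Then
$$W_f[B_1,\ldots,B_N\mbox{ are all $t$-deep}]\to2^{-N}\,\Erw\Big[\Big(\sum_{J\subset\{1,\ldots,N\}}(-1)^{|J|}\Phi(m^{B_J})\Big)^2\Big].$$
\end{corollary}
\begin{proof}
We may assume that $f=\Phi(\mu_{\G_U,y_1},\ldots,\mu_{\G_U,y_r})$ and $|\Phi|\le1$. By Lemma~\ref{Lemma_tilt} and symmetry, adding a random constraint changes the marginals of the $y_j$ by $o(1)$ in probability. Hence $I(f)\to0$. By inclusion--exclusion, \eqref{eqProduct} and Lemma~\ref{Lemma_tangle}, the left hand side equals $\sum_J(-1)^{|J|}\Erw[f\cdot Q_t^{B_J}f]+o(1)$. By Lemmas~\ref{Lemma_resample} and~\ref{Lemma_local}(ii) this converges to $\sum_J(-1)^{|J|}\Erw[\Phi(m^\emptyset)\Phi(m^{B_J})]$. Finally, each pair $(m^{(j)},m'^{(j)})$ is exchangeable given $\PI$. So $\Erw[\Phi(m^{B_J})\Phi(m^{B_{J'}})]$ depends only on $J\triangle J'$, and the two expressions agree.
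\end{proof}

\subsection{The spectrum of the free energy}
Let $F(G)=\ln Z_G$. Then $D_aF=\ln\bck{\psi_a}$, and so
\begin{equation}\label{eqIncrements}
|D_HF|\le2^{|H|}\ln\Lambda\quad(H\ne\emptyset),\qquad W_F[|S|]\le Cn.
\end{equation}
Let $\ex(S)\ge0$ be the maximum, over all subgraphs of the bipartite graph $S$, of the number of edges minus the number of nodes. Adding the missing edges of a constraint or deleting an isolated variable does not decrease this difference. Hence $\ex(S)=\max_{H\subset S}((k-1)|H|-|V(H)|)$.

\begin{lemma}\label{Lemma_excess}
We have $W_F[\ex(S)]=o(n)$.
\end{lemma}
\begin{proof}
For independent random constraints $a,b$, Lemma~\ref{Lemma_tilt} shows that
$D_aD_bF=\ln\big(\bck{\psi_a\psi_b}/(\bck{\psi_a}\bck{\psi_b})\big)$
tends to zero in probability. As it is bounded, \eqref{eqPalm} gives $W_F[|S|(|S|-1)]=o(n^2)$. Consequently,
\begin{equation}\label{eqSmall}
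W_F[|S|\one\{|S|>\eps n\}]=o(n)\qquad\mbox{for every }\eps>0.
\end{equation}

Fix $0<\delta<1$ and call $H\ne\emptyset$ \emph{dense} if $|V(H)|\le(k-1-\delta)|H|$. Choose $0<\eps<1/k$ such that $e^kd(k\eps)^\delta\le1/8$. Let $j\le\eps n$ and $v=\lfloor(k-1-\delta)j\rfloor$. If $v=0$, there is no dense $H$ of size $j$. Otherwise,
$$\sum_{H\ \mathrm{dense},\,|H|=j}\lambda(H)\le\binom nv\frac1{j!}\Big(\frac{dn}k\Big(\frac vn\Big)^k\Big)^j\le e^v(ed)^j\Big(\frac vn\Big)^{(k-1)j-v}\le\big(e^kd(k\eps)^\delta\big)^j\le8^{-j}.$$
By considering an $H$ that attains $\ex(S)$ we see that
$$\ex(S)\le\delta|S|+k|S|\one\{|S|>\eps n\}+k\sum_{H\ \mathrm{dense},\,|H|\le\eps n}|H|\binom SH.$$
Thus \eqref{eqPalm}, \eqref{eqIncrements} and \eqref{eqSmall} yield $W_F[\ex(S)]\le C\delta n+o(n)+C\sum_jj2^{-j}$. Since $\delta$ was arbitrary, the assertion follows.
\end{proof}

A node has \emph{$i$ arms of length $j$} if $i$ non-backtracking walks of length $j$ start from it along distinct edges. Let $\alpha_j(S)$ be the number of constraints of $S$ with two arms of length $j$. Let $\beta_j(S)$ be the number of variables with three arms of length $j$.

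\begin{lemma}\label{Lemma_prune}
For every $S$ and $J\ge2$ we have $J\beta_{2J}(S)\le2(k+1)\alpha_{J-1}(S)+2J\,\ex(S)$.
\end{lemma}
\begin{proof}
Let $S^{(0)}=S$ and obtain $S^{(j+1)}$ from $S^{(j)}$ by deleting all nodes of degree at most one. For $j\geq1$, a node belongs to $S^{(j)}$ if and only if it has two arms of length $j$ in $S$. Let $n_j$ be the number of nodes of $S^{(j)}$. A node with three arms of length $j+1$ has degree at least three in $S^{(j)}$. Therefore, for $J\le j<2J$,
$$\beta_{2J}(S)-2(n_j-n_{j+1})\le\sum_{w\in S^{(j)}}(\deg_{S^{(j)}}(w)-2)\le2\,\ex(S).$$
Summing over $j$ gives $J\beta_{2J}\le2n_J+2J\,\ex(S)$. Every variable of $S^{(J)}$ is adjacent to a constraint of $S^{(J-1)}$, so $n_J\le(k+1)\alpha_{J-1}$.
\end{proof}

We now translate Lemma~\ref{Lemma_prune} into a statement about messages. Let $3\le N\le M$, and let $(\hat m^{(i)},\hat m'^{(i)})_{i\le M}$ be independent copies of the pair $(\hat m_t,\hat m_t')$ built from $\pi$. Let $\Delta_i$ denote the change in an expression when $\hat m^{(i)}$ is replaced by $\hat m'^{(i)}$. Define
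$$L=\ln\sum_{\sigma\in\Omega}\prod_{i=1}^M\hat m^{(i)}(\sigma),\qquad\Theta_t^{N,M}(\pi)=\Erw[(\Delta_1\cdots\Delta_NL)^2].$$

\begin{proposition}\label{Prop_key}
For all $3\le N\le M$ and $t\ge1$ we have $t\,\Erw[\Theta_{2t+2}^{N,M}(\PI)]\le C_M\Erw[e_t(\PI)^2]$.
\end{proposition}
\begin{proof}
We claim that for all $t$,
\begin{align}
\limsup_{n\to\infty}\frac1nW_F[\alpha_{2t+2}]&\le C\,\Erw[e_t(\PI)^2],\label{eqTwo}\\
\liminf_{n\to\infty}\frac1nW_F[\beta_{2t+3}]&\ge2^{-N}\,\pr[\Po(d)=M]\,\Erw[\Theta_t^{N,M}(\PI)].\label{eqThree}
\end{align}
The proposition then follows from Lemma~\ref{Lemma_excess}, Lemma~\ref{Lemma_prune} with $J=2t+3$, and $\beta_{2J}\ge\beta_{2(2t+2)+3}$.

To prove \eqref{eqTwo}, use \eqref{eqPalm} to write
$$W_F[\alpha_{2t+2}]=\sum_a\lambda(a)\,W_{D_aF}[a\mbox{ has two arms of length $2t+2$ in }S+a].$$
Constraints with a repeated variable contribute $O(1)$. So let $a$ have distinct variables $y_1,\ldots,y_k$. By Lemma~\ref{Lemma_tangle} we may disregard those $S$ that are $(2t+2)$-tangled at $\partial a$. For any other $S$, if $\{y_i\}$ is not $t$-deep, then the component of $y_i$ is a tree of height at most $2t$ that contains no other variable of $a$. Two arms of length $2t+2$ thus require two $t$-deep sets $\{y_i\},\{y_j\}$. By Lemma~\ref{Lemma_tilt}, Corollary~\ref{Cor_arms} applies to $f=D_aF$ with
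$$\Phi(m^{(1)},\ldots,m^{(k)})=\ln\sum_{\tau\in\Omega^k}\psi_a(\tau)\prod_{l=1}^km^{(l)}(\tau_l).$$
This function has bounded second derivatives. So its mixed difference in the coordinates $i,j$ is at most $C\|m^{(i)}-m'^{(i)}\|\|m^{(j)}-m'^{(j)}\|$ in absolute value. The two factors are independent given $\PI$, and \eqref{eqTwo} follows.

To prove \eqref{eqThree}, write $\G=\xi+\G'$, where $\xi$ consists of the constraints at $x_n$, and let $f(\G)=F(\G)-F(\G')$. Then $|f|\le|\xi|\ln\Lambda$, and $\hat f(S)=\hat F(S)$ whenever $x_n\in V(S)$. Moreover, $|D_af|\le2\ln\Lambda$ for all $a$. If $a$ avoids $x_n$, then $D_af=\ln(\bck{\psi_a}_{\mu_{\G}}/\bck{\psi_a}_{\mu_{\G'}})$. So Lemma~\ref{Lemma_tilt} gives $I(f)\to0$.

Apply Lemma~\ref{Lemma_swap} with $Y=\{x_n\}$, $l=2$ and $A(S')=\{z:\chi_t^{\{z\}}(S')=0\}$. If $\kappa(S_1,S')\ge3$, then $x_n$ has three arms of length $2t+3$ in $S$. By symmetry,
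\begin{equation}\label{eqStar}
\frac1nW_F[\beta_{2t+3}]\ge\|f-f^\sharp\|_2^2=\|f-f^\flat\|_2^2+o(1)=\Erw\,W_{f_\xi}[\kappa(\xi,S')\ge3]+o(1).
\end{equation}
With probability $\pr[\Po(d)=M]+o(1)$, the graph $\xi$ is a tree with $M$ constraints $a_1,\ldots,a_M$, which we list in random order. Their weight functions and the positions of $x_n$ in them are distributed as in $\T$. Fix such a $\xi$ and let $B_i=\partial a_i\setminus x_n$. If $B_1,\ldots,B_N$ are all $t$-deep in $S'$, then $\kappa(\xi,S')\ge3$. By Lemma~\ref{Lemma_tilt}, up to $o(1)$ in $L^2$,
$$f_\xi(\G')=\ln\Big[\frac1q\sum_{\sigma\in\Omega}\prod_{i=1}^M\sum_{\tau\in\Omega^{\partial a_i}}\one\{\tau(x_n)=\sigma\}\psi_{a_i}(\tau)\prod_{y\in B_i}\mu_{\G',y}(\tau(y))\Big].$$
This is the function $L$ of the messages sent by $a_1,\ldots,a_M$, plus normalizing terms that involve at most one $B_i$ each. These terms vanish under $\Delta_1\Delta_2$. Thus Corollary~\ref{Cor_arms} and \eqref{eqStar} give \eqref{eqThree}.
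\end{proof}

\subsection{Non-linearity of the recursion}
It remains to bound $\Theta_t^{N,M}$ from below. Let $\ell(w)=\ln\sum_\sigma e^{w(\sigma)}$ for $w\in\RR^\Omega$. For a non-constant $u\in\RR^\Omega$ and $s\ge0$ put
$$g_N(w,u,s)=\int_{[0,1]^N}\partial_u^N\ell\big(w+s(\theta_1+\cdots+\theta_N)u\big)\,\mathrm d\theta.$$

\begin{lemma}\label{Lemma_nonlinear}
For all such $w,u,s$ the following hold.
\begin{enumerate}[(i)]
\item There is $3\le N\le2q$ such that $g_N(w,u,s)\ne0$.
\item If $v_*\in\RR^\Omega$ has $q$ distinct entries, then $g_3(w+jv_*,u,s)\ne0$ for all large $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (i) fails. If $s>0$, then $s^Ng_N$ is the $N$th forward difference of $j\mapsto\ell(w+jsu)$ at $0$. Hence there are $b_0,b_1,b_2$ such that
$$\sum_\sigma e^{w(\sigma)}e^{(i+j)su(\sigma)}=e^{b_0+b_1(i+j)+b_2(i+j)^2}\qquad(0\le i,j\le q),$$
and $b_2>0$ by strict convexity. The matrix on the left has rank at most $q$. After rescaling rows and columns, the matrix on the right is the Vandermonde matrix $(e^{2b_2ij})$, which has rank $q+1$. This is a contradiction.

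If $s=0$, then $g_N$ is the $N$th cumulant of $X=u(\sigma)$, where $\sigma$ has law proportional to $e^w$. So the first $2q$ moments of $X$ are those of a non-degenerate Gaussian. But $\prod_{\tau\in\Omega}(X-u(\tau))^2$ is identically zero, whereas this polynomial has positive mean under such a Gaussian.

For (ii), order the spins by decreasing $v_*$. Adding a constant to $u$ does not affect $g_3$, so we may assume that $u$ vanishes at the first spin. Let $\sigma_0$ be the first spin with $u(\sigma_0)\ne0$. Up to a term independent of $\theta$,
$$\ell(w+jv_*+\theta u)=\ln\Big(1+\sum_{\sigma\ge\sigma_0}\eps_\sigma e^{\theta u(\sigma)}\Big),\qquad\eps_\sigma=\frac{e^{w(\sigma)+jv_*(\sigma)}}{\sum_{\tau<\sigma_0}e^{w(\tau)+jv_*(\tau)}}.$$
As $j\to\infty$ we have $\eps_{\sigma_0}\to0$, and $\eps_\sigma/\eps_{\sigma_0}\to0$ for $\sigma>\sigma_0$. So the third derivative in $\theta$, divided by $\eps_{\sigma_0}$, converges to $u(\sigma_0)^3e^{\theta u(\sigma_0)}$ uniformly on $[0,3s]$. This limit is non-zero and of constant sign.
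\end{proof}

\begin{proposition}\label{Prop_lower}
Let $\pi$ be a fixed point.
\begin{enumerate}[(i)]
\item For all $t$ we have $\sum_{N=3}^{2q}\Theta_t^{N,2q}(\pi)\ge c\,\hat e_t(\pi)^{2q}$, where $c=c(q,\Lambda)>0$.
\item There are $M_0$ and $c'>0$ such that $\sum_{M=3}^{M_0}\Theta_t^{3,M}(\pi)\ge c'\hat e_t(\pi)^3$ for all $t$. They depend only on the model and on $\pi$, and only on the model if it is asymmetric.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $v,v'$ be the vectors $\ln\hat m_t,\ln\hat m_t'$, shifted so that their entries sum to zero. Write $v'=v+su$, where $s\ge0$ and $u$ is a unit vector with zero sum. Then $\Erw[s^2]\ge\hat e_t$. The triple $z=(v,u,s)$ lies in a compact set $\cK$ of such triples that depends only on $q,\Lambda$. For independent copies $z_i=(v_i,u_i,s_i)$ we have
\begin{equation}\label{eqJ}
\Delta_1\cdots\Delta_NL=s_1\cdots s_N\int_{[0,1]^N}\partial_{u_1}\cdots\partial_{u_N}\ell\Big(\sum_{i\le M}v_i+\sum_{i\le N}\theta_is_iu_i\Big)\,\mathrm d\theta.
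\end{equation}
The integral is continuous in $z_1,\ldots,z_M$. If $z_1=\cdots=z_N=(v,u,s)$, it equals $g_N(Nv+\sum_{i>N}v_i,u,s)$.

(i) Let $M=2q$. By Lemma~\ref{Lemma_nonlinear}(i), every point of $\cK$ has a neighborhood $O$ and an index $3\le N\le2q$ such that the integral is bounded away from zero for $z_1,\ldots,z_{2q}\in O$. Cover $\cK$ by finitely many of these neighborhoods. For any $\pi$ and $t$, one of them satisfies $\Erw[s^2\one\{z\in O\}]\ge c\hat e_t$. Since $s$ is bounded, also $\pr[z\in O]\ge c\hat e_t$. Hence \eqref{eqJ} gives
$$\Theta_t^{N,2q}\ge c\,\Erw[s^2\one\{z\in O\}]^N\,\pr[z\in O]^{2q-N}\ge c\,\hat e_t^{2q}.$$

(ii) Let $\Sigma$ be the support of the law of $v$; recall that this law does not depend on $t$. Let $\Sigma^*$ be the set of finite sums of elements of $\Sigma$, including $0$. Let $\cK'$ be the closure of the set of all $(v,u,s)\in\cK$ with $s>0$ and $v,v+su\in\Sigma$. Almost surely $s=0$ or $z\in\cK'$.

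We claim that for every $(v,u,s)\in\cK'$ there is $w\in\Sigma^*$ with $g_3(3v+w,u,s)\ne0$. To see this, choose $(v^j,u^j,s^j)\to(v,u,s)$ with $s^j>0$ and $v^j,v^j+s^ju^j\in\Sigma$. If $g_N(Nv+w,u,s)=0$ for all $w\in\Sigma^*$, then for all such $w$,
$$g_{N+1}((N+1)v+w,u,s)=\lim_{j\to\infty}\frac{g_N(Nv+w+v^j+s^ju^j,u,s)-g_N(Nv+w+v^j,u,s)}{s^j}=0.$$
As $v\in\Sigma$, failure of the claim would give $g_N(2qv,u,s)=0$ for all $3\le N\le2q$, contrary to Lemma~\ref{Lemma_nonlinear}(i).

Write $w=w_4+\cdots+w_M$ with $w_i\in\Sigma$. For $N=3$, the integral in \eqref{eqJ} is bounded away from zero if $z_1,z_2,z_3$ lie in a small neighborhood $O$ of $(v,u,s)$ and $v_i$ is close to $w_i$ for all $i\ge4$. The latter event has a positive probability that does not depend on $t$. Thus $\Theta_t^{3,M}\ge c'\,\Erw[s^2\one\{z\in O\}]^3$, and a finite cover of $\cK'$ gives the bound.

Finally, suppose that the model is asymmetric. Let $T_*$ be a finite tree whose root marginal has distinct entries, and let $v_*$ be the logarithm of this marginal, shifted to sum zero. Then $v_*$ is the sum of the shifted logarithms of the messages that the root receives. Each of these is an atom of the law of $v$. Its mass is at least the probability that the Galton--Watson process produces the corresponding branch of $T_*$, whatever $\pi$ is. By Lemma~\ref{Lemma_nonlinear}(ii) we can therefore repeat the previous paragraph on all of $\cK$, with $w$ a multiple of $v_*$. The resulting constants do not depend on $\pi$.
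\end{proof}

\subsection{Proof of Theorem~\ref{Thm_main}}
For the first assertion let $p=2q$. For the second let $p=3$ and allow the constants to depend on the model. Set $b_t=\Erw[e_t(\PI)^p]^{1/p}$. By Lemma~\ref{Lemma_local}(i) this sequence is non-increasing, and $b_t\le2$. Proposition~\ref{Prop_lower} applies to $\PI$ with non-random constants in each case. Together with \eqref{eqLip} and Proposition~\ref{Prop_key} it gives, for $t\ge1$,
$$t\,b_{5t}^p\le t\,b_{2t+3}^p\le Ct\,\Erw[\hat e_{2t+2}(\PI)^p]\le C\,\Erw[e_t(\PI)^2]\le Cb_t^2.$$
Hence $\tilde b_t=t^{1/(p-2)}b_t$ satisfies $\tilde b_{5t}^{\,p}\le C\tilde b_t^{\,2}$. By induction, $\tilde b_t\le\max\{2,C^{1/(p-2)}\}$ whenever $t$ is a power of $5$. By monotonicity,
$$\Erw[e_t(\PI)]\le b_t\le Ct^{-1/(p-2)}\qquad\mbox{for all }t\ge1.$$
Lemma~\ref{Lemma_local}(iii) and \eqref{eqLip} now yield the theorem. They also yield the same bounds for $\G^h$.\qed

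\subsection{Proof of Corollary~\ref{Cor_list}}
Choose $t$ so that the bound in Theorem~\ref{Thm_main} is at most $\eps/4$. Let $\pi_1,\ldots,\pi_l$ be a $\delta$-net in the space of distributions on $\cP(\Omega)$ with the quadratic Wasserstein metric. Run the iteration from $\pi_{\G}$ and from the nearest $\pi_i$, coupling each initial message optimally. By the Lipschitz property of \eqref{eqBP}, the outputs at a node differ by at most $C_t$ times the sum of the initial differences at the starting edges of all walks of length at most $2t+2$ to that node. The number of these walks has bounded moments. Hence
$$\Erw\min_i\cE_t(\G,\pi_i)\le2\,\Erw\,\cE_t(\G,\pi_{\G})+C_t\delta^2,$$
and it suffices to take $\delta$ small.\qed

\section{The converse}\label{Sec_converse}

The next lemma shows that a bounded change of measure cannot move the marginals if the Belief Propagation equations hold both before and after it.

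\begin{lemma}\label{Lemma_rigid}
If $r_{\G}(x_n)\to0$ and $r_{\G^h}(x_n)\to0$ in probability, then $\|\mu_{\G^h,x_n}-\mu_{\G,x_n}\|\to0$ in probability.
\end{lemma}
\begin{proof}
Let $\G'$ be $\G$ without the constraints at $x_n$, and let $a_0,a_1,\ldots$ be independent random constraints that contain $x_n$. Fix $\sigma,\tau\in\Omega$. For a factor graph $G$ put
$$w(G)=\ln\frac{\mu_{G^h,x_n}(\sigma)}{\mu_{G^h,x_n}(\tau)}-\ln\frac{\mu_{G,x_n}(\sigma)}{\mu_{G,x_n}(\tau)}.$$
This is the logarithm of a ratio of two conditional averages of $h$. So $|w(G)|\le K=\ln(\max h/\min h)$.

Fix $N\ge0$. The event $|\partial x_n|=N+1$ has probability bounded away from zero, and given this event $\G$ is distributed as $\G'+a_0+\cdots+a_N$. The standard message from $x_n$ to $a_0$ is then the marginal of $x_n$ in $\G'+a_1+\cdots+a_N$. The message from $a_i$ to $x_n$ is the marginal in $\G'+a_i$. All entries of these messages are at least $\Lambda^{-2(N+1)}/q$. The same holds with the constraint $h$ added. The hypothesis therefore gives
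\begin{equation}\label{eqAdd}
w(\G'+a_1+\cdots+a_N)-\sum_{i=1}^Nw(\G'+a_i)\to0\quad\mbox{in probability.}
\end{equation}
Given $\G'$, the $w(\G'+a_i)$ are independent and identically distributed. If $N\eps>K$, then Jensen's inequality and \eqref{eqAdd} show that
$$\pr[w(\G'+a_1)>\eps]^N\le\pr[w(\G'+a_i)>\eps\mbox{ for all }1\le i\le N]\to0.$$
The same holds with $\sigma$ and $\tau$ exchanged, so $w(\G'+a_1)\to0$ in probability. By \eqref{eqAdd}, $w(\G'+a_1+\cdots+a_N)\to0$ in probability for every $N$. Since $|\partial x_n|$ is bounded in probability, $w(\G)\to0$ in probability for all $\sigma,\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_converse}]
In this proof constants may depend on the model and on $h$. We saw in the proof of Theorem~\ref{Thm_main} that (i) implies (ii).

Assume (ii). The messages $\nu^{(t)}$ and $\nu^{(t+1)}$ are related by \eqref{eqBP} exactly, and the degrees have bounded moments. So the Lipschitz property and Cauchy--Schwarz give
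$$\frac1n\sum_x\Erw\,r_{\G^h}(x)\le C\big(\Erw\,\cE_t(\G^h,\pi_{\G^h})+\Erw\,\cE_{t+1}(\G^h,\pi_{\G^h})\big)^{1/2}.$$
Letting $n\to\infty$ and then $t\to\infty$ gives (iii). Both implications hold equally for $\G$ itself.

Assume (iii). By the symmetry of $x_2,\ldots,x_n$ we have $r_{\G^h}(x_n)\to0$ in probability for every $h$, including $h\equiv1$. So Lemma~\ref{Lemma_rigid} shows that for every $\omega\in\Omega$,
\begin{equation}\label{eqCov}
\Cov_{\mu_{\G}}\big(\one\{\sigma(x_n)=\omega\},h(\sigma(x_1))\big)=\bck{h(\sigma(x_1))}\big(\mu_{\G^h,x_n}(\omega)-\mu_{\G,x_n}(\omega)\big)\to0
\end{equation}
in probability. The functions $h$ span $\RR^\Omega$, so \eqref{eqRS} follows.

It remains to derive \eqref{eqRS} from \eqref{eqFix} for an asymmetric model. Let $T_*$ be a finite tree whose root marginal $h_*$ has distinct entries. The powers $h_*^j$, $0\le j<q$, span $\RR^\Omega$. By Lemma~\ref{Lemma_rigid} and \eqref{eqCov} it thus suffices to show that $r_{\G^h}(x_n)\to0$ in probability for $h=h_*^j$, $j\geq1$.

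Glue $j$ copies of $T_*$ at their roots, and let $l$ be the number of non-root variables of the resulting tree. For an injective labeling $\iota$ of these variables by elements of $V\setminus\{x_1,x_n\}$, let $T_\iota$ be the corresponding copy of the tree, rooted at $x_1$. It has $l/(k-1)$ constraints, so $\lambda(T_\iota)=cn^{-l}$. If the variables in the image of $\iota$ are isolated in $\G$, then summing over their spins shows that $r_{\G+T_\iota}(x_n)=r_{\G^h}(x_n)$.

A.a.s.\ $\G$ has $(e^{-d}+o(1))n$ isolated variables. Let $X$ be the number of $\iota$ such that the constraints of $\G$ that meet the image of $\iota$ are exactly those of $T_\iota$. By the Mecke formula,
\begin{align*}
(e^{-d}n/2)^l\big(\pr[r_{\G^h}(x_n)>\eps]-o(1)\big)&\le\sum_\iota\pr[r_{\G+T_\iota}(x_n)>\eps\mbox{ and the image of $\iota$ is isolated in }\G]\\
&=c^{-1}n^l\,\Erw[X\one\{r_{\G}(x_n)>\eps\}].
\end{align*}
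Since $X\le C|\partial x_1|^l$, the second moment of $X$ is bounded. So the last expectation tends to zero by \eqref{eqFix}.
\end{proof}

\section{The random field Ising model}\label{Sec_Ising}

\begin{proof}[Proof of Proposition~\ref{Prop_Ising}]
A single constraint $e^{\sigma_1}$ shows that the model is asymmetric. By the FKG inequality, $\Cov_{\mu_{\G}}(\sigma(x),\sigma(y))\ge0$ for all $x,y$. If $a,b$ both have weight function $e^{\sigma_1}$ and have distinct first variables $x,y$, then
$$D_aD_bF=\ln\Big(1+\frac{\sinh^2(1)\,\Cov_{\mu_{\G}}(\sigma(x),\sigma(y))}{\bck{e^{\sigma(x)}}\bck{e^{\sigma(y)}}}\Big)\ge c\,\Cov_{\mu_{\G}}(\sigma(x),\sigma(y)).$$
These pairs have total $\lambda$-weight at least $cn^2$. The bound \eqref{eqIncrements} does not require \eqref{eqRS}, and it gives
$$cn^2\big(\Erw\,\Cov_{\mu_{\G}}(\sigma(x_1),\sigma(x_2))\big)^2\le W_F[|S|]\le Cn.$$
For $\pm1$ spins the total variation distance in \eqref{eqRS} is half the absolute covariance. Hence \eqref{eqRS} holds.

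Let $\bar\sigma=\frac1n\sum_x\sigma(x)$. For fixed $\sigma$, the logarithm of its weight is a sum of $\Po(dn/2)$ independent $\pm1$ variables and has mean $dn\bar\sigma^2/4$. If $d$ is large, then a Chernoff bound and a union bound show that a.a.s.\ all $2^n$ of these sums are within $dn/100$ of their means. Comparing with the constant configurations, we obtain $\mu_{\G}(|\bar\sigma|\le1/2)=o(1)$ a.a.s., again for large $d$. By \eqref{eqRS}, the variance of $\bar\sigma$ under $\mu_{\G}$ tends to zero in probability. So $|\bck{\bar\sigma}|\ge1/3$ a.a.s., and by symmetry both signs are equally likely.

Now fix $t$, start the iteration from $\pi_n$, and let $\bar\nu=\frac1n\sum_x(\nu_x^{(t)}(1)-\nu_x^{(t)}(-1))$. The first $t$ layers around two given variables, together with their initial messages, are asymptotically independent. Hence $\bar\nu$ has variance $o(1)$. It follows that $|\bar\nu-\bck{\bar\sigma}|\ge1/4$ with probability at least $1/2-o(1)$. On this event
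$$\frac1n\sum_x\|\nu_x^{(t)}-\mu_{\G,x}\|^2\ge\frac12(\bar\nu-\bck{\bar\sigma})^2\ge\frac1{32}.\qedhere$$
\end{proof}

\end{document}
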